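# A short proof of the Chen–Hott theorem on quantum Boltzmann corrections to Hartree–Fock–Bogoliubov dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Hott showed that, in a mean-field Bose gas with condensate density $N$, the leading corrections to the renormalized Hartree–Fock–Bogoliubov (HFB) dynamics are cubic Boltzmann collision terms. We give a short, self-contained proof. It needs no $N$-uniform moment bounds for the many-body evolution and no normal ordering of the transformed Hamiltonian. It also improves each of the three error bounds by a factor $N^{-1/2}$.

## 1. Known results and what is new

Consider a Bose gas on a torus $\Lambda$, consisting of a condensate of density $N$ and a quasifree cloud of density of order one. After the HFB dynamics is removed, let $\Phi_t$, $f_t$, $g_t$ be the remaining condensate amplitude, momentum distribution and pair amplitude.

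Improving on their earlier work [1], Chen and Hott [2, Theorem 2.8] obtained Boltzmann-type equations for these three quantities. The respective errors are $N^{-2}$, $N^{-3/2}$, $N^{-3/2}$, times $Ce^{K\|\hat v\|_Y|\Lambda|\lambda t}$. This is the best result on the problem, and the only proof of it, that I know.

**What is new** is a simpler proof.

| Step | In [2] | Here |
|---|---|---|
| Remainder | $N$-uniform propagation of all number moments, by nested inductions (§5, App. E) | Unitarity and a trivial bound that loses $N^2$ |
| Generator | Full normal ordering and two renormalizations (§3.2, App. A) | One commutator |
| HFB bounds | Energy-space theory and a symplectic argument (§4, App. B) | An ODE and mass conservation |
| Collision terms | Separate contraction computations (App. C) and an argument from [1] | One Wick identity and one kernel bound |

The first row is the main point. We expand the state rather than the observable, and we expand further than the answer requires. The remainder is then so small in norm that a loss of $N^2$ is harmless.

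The proof gives more at no extra cost:

- The errors become $N^{-5/2}$, $N^{-2}$, $N^{-2}$. So the rates in [2], described there as sharp, are not sharp.
- The volume disappears from the exponent.
- No sign condition on the potential and no kinetic energy bound is needed.

**Credit.** The individual tools are known. High-order Dyson expansions around a quadratic dynamics go back to Ginibre and Velo [3]; see also [4, 5]. The vanishing of every second order appears in [5, 6]. Those works do not expand around the HFB flow or identify the collision operators. Crude bounds from number conservation appear in [7], and trading high-order accuracy against a crude bound is a standard device in asymptotic analysis. The view of HFB as the quasifree reduction of the dynamics is from [8]. Wick polynomials are used in kinetic theory in [9, 10].

We use no result of [1] or [2]. The only outside inputs are Wick's rule and the textbook Fock space facts stated in §2.3 and §3.

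## 2. Setting and theorem

### 2.1 The model

Let $\Lambda$ be a three-dimensional cubic torus with $|\Lambda|\ge1$ and dual lattice $\Lambda^*$. As in [2], put
$$\int dp=|\Lambda|^{-1}\sum_{p\in\Lambda^*},\qquad \delta(p)=|\Lambda|\,1_{p=0}.$$
Norms and convolutions refer to this measure, so $L^1\subset L^2\subset L^\infty$. Let $\|h\|_X=\|h\|_1+\|h\|_\infty$ and $E(p)=|p|^2/2$.

On bosonic Fock space, with $[a_p,a_q^*]=\delta(p-q)$, set
$$d\Gamma(J)=\int dp\,J(p)a_p^*a_p,\qquad \Xi(J)=\int dp\,J(p)a_pa_{-p},\qquad \mathcal N=d\Gamma(1),\qquad H_0=d\Gamma(E).$$
For real, even $\hat v\in L^1$, the Hamiltonian is
$$H=H_0+\frac\lambda NP(a),\qquad P(a)=\frac12\int dp_1\cdots dp_4\,\delta(p_1+p_2-p_3-p_4)\,\hat v(p_1-p_3)\,a^*_{p_1}a^*_{p_2}a_{p_3}a_{p_4}.$$
On each particle-number sector, $P(a)$ is multiplication by $\sum_{i<j}v(x_i-x_j)$, where $|v|\le\|\hat v\|_1$.

Let $0\le f_0\in L^1$, not necessarily even. Let $\langle\cdot\rangle_0$ be the centered quasifree state with
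$$\langle a_p^*a_q\rangle_0=\delta(p-q)f_0(p),\qquad \langle a_pa_q\rangle_0=0.$$
Its density matrix is diagonal in the occupation-number basis.

### 2.2 The HFB fields

The unknowns are $z_t\in\mathbb C$ and even functions $\gamma_t,\sigma_t$. Let $f_{\rm e},f_{\rm o}$ be the even and odd parts of $f_0$, and define
$$G=(1+2f_{\rm e})\gamma+f_{\rm e},\qquad S=(1+2f_{\rm e})\sigma,$$
$$A=G*\hat v+\hat v(0)\!\int\! G,\qquad B=S*\hat v,\qquad \ell=A(0)z+B(0)\bar z,$$
$$\omega=E+\lambda|z|^2(\hat v+\hat v(0))+\tfrac\lambda NA,\qquad \kappa=\lambda z^2\hat v+\tfrac\lambda NB.$$
The renormalized HFB equations are
$$i\dot z=\lambda\hat v(0)|z|^2z+\tfrac\lambda N\ell,\qquad \dot\gamma=2\operatorname{Im}(\kappa\bar\sigma),\qquad i\dot\sigma=2\omega\sigma+\kappa(1+2\gamma).\tag{1}$$
We assume $|z_0|\le1$, $0\le\gamma_0\in L^1$ and $|\sigma_0|^2=\gamma_0(1+\gamma_0)$. Lemma 1 provides a unique global solution. The dispersion and its phase are
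$$\Omega=\omega+\frac{\operatorname{Re}(\kappa\bar\sigma)}{1+\gamma},\qquad \theta_t=\int_0^t\Omega_s\,ds.$$
These are the equations of [2], with $\phi=|\Lambda|^{-1/2}z$, $\Gamma=G+N|z|^2\delta$ and $\Sigma=S+Nz^2\delta$. The normalization used there is $z_0=1$.

### 2.3 The fluctuation dynamics

Put $k=\sigma\operatorname{arsinh}(2|\sigma|)/(2|\sigma|)$ and define the unitaries
$$\mathcal W_t=e^{\sqrt N(z_ta_0^*-\bar z_ta_0)},\qquad T_t=e^{\frac12(\Xi(\bar k_t)^*-\Xi(\bar k_t))}\,e^{-i\,d\Gamma(\theta_t)},\qquad F_t=\mathcal W_tT_t.$$
Let $U=\sqrt{1+\gamma}\,e^{-i\theta}$ and $V=\sigma/U$, so that $|V|^2=\gamma$. The standard formulas for Weyl and Bogoliubov transformations [11] are
$$\beta_p:=T_t^*a_pT_t=U_t(p)a_p+V_t(p)a^*_{-p},\qquad b_p:=F_t^*a_pF_t=\beta_p+\sqrt Nz_t\,\delta(p).\tag{2}$$
Up to an irrelevant phase, the fluctuation dynamics of [2] is $\mathcal U_t=F_t^*e^{-itH}F_0$. Set $\langle X\rangle_t=\langle\mathcal U_t^*X\mathcal U_t\rangle_0$ and
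$$\Phi_t=\frac{\langle a_0\rangle_t}{|\Lambda|},\qquad f_t(p)=\frac{\langle a_p^*a_p\rangle_t}{|\Lambda|},\qquad g_t(p)=\frac{\langle a_pa_{-p}\rangle_t}{|\Lambda|}.$$

### 2.4 The collision operators

A *leg* $\xi=p^\tau$ is a momentum with a sign $\tau=\pm$. We write $\bar\xi=p^{-\tau}$, $a_{p^+}=a_p^*$ and $a_{p^-}=a_p$. For triples $\boldsymbol\xi=(\xi_1,\xi_2,\xi_3)$ put
$$\int d\boldsymbol\xi=\sum_{\tau_1,\tau_2,\tau_3}\int dp_1dp_2dp_3\,\delta(\tau_1p_1+\tau_2p_2+\tau_3p_3).$$
Let $\mu(p^-)=U_t(p)$, $\mu(p^+)=V_t(p)$ and $\nu(\xi)=\overline{\mu(\bar\xi)}$. Summing over the six orderings $(i,j,l)$ of $(1,2,3)$, define
$$w_t^{\zeta,\zeta'}(\boldsymbol\xi)=\sum_{(i,j,l)}\hat v(p_i)\big(\zeta\nu(\xi_i)+\zeta'\mu(\xi_i)\big)\nu(\xi_j)\mu(\xi_l),\qquad w_t=w_t^{z_t,\bar z_t},\qquad w'_t=w_t^{V_t(0),\overline{U_t(0)}}.\tag{3}$$
Note that $w_t(\bar{\boldsymbol\xi})=\overline{w_t(\boldsymbol\xi)}$. The $(+,+,-)$ and $(+,+,+)$ components of $w_t$ are the kernels $\mathbf w^{(2,1)}_t$ and $\mathbf w^{(3,0)}_t$ of [2], multiplied by $e^{i\sum_j\tau_j\theta_t(p_j)}$. Likewise, $w_t'$ collects the quartic kernels of [2] with one leg equal to $0^+$.

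For a function $h$, put $h(p^+)=h(p)$ and $h(p^-)=1+h(p)$. The gain-minus-loss factor and the collision integral with kernel $q$ are
$$\Pi[h](\boldsymbol\xi)=\prod_{j=1}^3h(\bar\xi_j)-\prod_{j=1}^3h(\xi_j),\qquad \mathcal C_t[h](q)=\lambda^2\int_0^tds\int d\boldsymbol\xi\;q\,\overline{w_s}\;\Pi[h_s].$$
For example, for signs $(+,+,-)$ and with $h_j=h(p_j)$,
$$\Pi[h]=(1+h_1)(1+h_2)h_3-h_1h_2(1+h_3).$$

We use three kernels:
$$q^f_t=\tfrac16\sum_{j}\tau_jJ(p_j)\,w_t(\boldsymbol\xi),\qquad q^g_t=\tfrac12 1_{\tau_3=-}\big(J(p_3)+J(-p_3)\big)\,w_t\big(\xi_1,\xi_2,(-p_3)^+\big),\qquad q_t^\Phi=\tfrac16w'_t.\tag{4}$$
The collision operators are defined by
$$\int dp\,J\,Q_3[h](t)=\mathcal C_t[h](q_t^f),\qquad \int dp\,J\,Q_3^{(g)}[h](t)=\mathcal C_t[h](q_t^g),\qquad Q_3^{(\Phi)}[h](t)=\mathcal C_t[h](q_t^\Phi),\tag{5}$$
$$Q_{3,3}^{(\Phi)}[h](t)=-i\lambda\int_0^tds\int dp\,\Big(J_t^0\,Q_3[h](s)+J_t^-\,Q_3^{(g)}[h](s)+J_t^+\,\overline{Q_3^{(g)}[h](s)}\Big),\tag{6}$$
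where $J_t^0(p)=w_t(0^+,p^+,p^-)$ and $J_t^\pm(p)=\frac12w_t(0^+,p^\pm,(-p)^\pm)$.

### 2.5 The theorem

**Theorem.** There are constants $K$, depending only on $\|f_0\|_X$ and $\|\gamma_0\|_X$, and $C$, depending only on these and $|\Lambda|$, with the following property. For $\lambda,t,N>0$, put
$$\mathcal E=C\exp\big(K\|\hat v\|_X\lambda t/\min\{1,N\}\big).$$
Then, for all $J\in L^2\cap L^\infty$,
$$\Big|\Phi_t-N^{-3/2}\int_0^t\big(Q_3^{(\Phi)}[f]+Q_{3,3}^{(\Phi)}[f]\big)(s)\,ds\Big|\le\frac{\mathcal E}{N^{5/2}},$$
$$\Big|\int dp\,J(p)\Big(f_t(p)-f_0(p)-\frac1N\int_0^tQ_3[f](s,p)\,ds\Big)\Big|\le\frac{\mathcal E\,\|J\|_\infty}{N^2},$$
$$\Big|\int dp\,J(p)\Big(g_t(p)-\frac1N\int_0^tQ_3^{(g)}[f](s,p)\,ds\Big)\Big|\le\frac{\mathcal E\,(\|J\|_2+\|J\|_\infty)}{N^2}.$$

Since $\|\hat v\|_X\le\|\hat v\|_Y:=\|\sqrt{1+E}\,\hat v\|_1+\|\hat v\|_\infty$ and $|\Lambda|\ge1$, this contains the theorem of [2]. Two points about the printed statement there need comment.

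**The range of $N$.** The statement in [2] says $N>0$. However, its tail estimate (Corollary 5.3) assumes $N\ge|\Lambda|\ge1$, and its moment bound (Proposition 5.1) has a factor $1+c/N$ in the exponent. Neither proof gives an exponent that is uniform as $N\to0$. For all $N\ge1$, our bounds imply those stated in [2].

**Misprints.** Our $Q_3$ is exactly the operator of [2, Lemma C.1]. The other three operators arise in [2, §§3.5–3.6] as specific Duhamel terms, but their displayed evaluations cannot be read literally:

- The formulas for $Q_3^{(g)}$ and $Q_3^{(\Phi)}$ contain unbound time variables and some incorrect arguments or phases, and they lose the overall sign $(-i)^2$.
- The formula for $Q_3^{(g)}$ is not symmetrized in $p\to-p$.
- The formula for $Q_{3,3}^{(\Phi)}$ loses $-i\int_0^tds$, two factors $\frac12$, and some phases and momentum signs.

Section 6 shows that (5) and (6) are the values of those Duhamel terms. The corrections are forced: by our theorem, any reading for which the estimates of [2] hold must give the same integrated collision terms, up to the errors allowed there.

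## 3. Elementary bounds

The substitution $(N,\lambda,z)\to(1,\lambda/N,\sqrt Nz)$ leaves the model and the three left-hand sides unchanged. So the case $N<1$ follows from the case $N=1$, and we assume $N\ge1$. Only the product $\lambda\hat v$ matters, and $\hat v=0$ is trivial, so we also assume $\|\hat v\|_X=1$. Put $\varepsilon=N^{-1/2}$.

Fix a final time $t_*$. All times lie in $[0,t_*]$. We write $x\lesssim y$, or $x=O(y)$, if $|x|\le Ce^{K\lambda t_*}y$, with $C,K$ depending on the quantities allowed in the theorem. In particular $\lambda t_*\lesssim1$.

**Lemma 1.** System (1) has a unique global continuous solution in $\mathbb C\times L^1\times L^2$. It satisfies $\gamma\ge0$, $|\sigma|^2=\gamma(1+\gamma)$, and
$$|z|+\|\gamma\|_1+\|\sigma\|_2+\|U\|_\infty+\|V\|_2+\|A\|_\infty+\|B\|_2\lesssim1.$$
Moreover, $z_t$, $e^{2itE}k_t$ and $\theta_t-tE$ are $C^1$ in $\mathbb C$, $L^2$ and $L^\infty$ respectively.

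*Proof.* We have $\|A\|_\infty\le2\|G\|_1$ and $\|B\|_2\le\|S\|_2$. Hence, in the variables $(z,\gamma,e^{2itE}\sigma)$, system (1) is a locally Lipschitz ODE in $\mathbb C\times L^1\times L^2$. It gives $\partial_t|\sigma|^2=(1+2\gamma)\dot\gamma$. So $|\sigma|^2=\gamma(1+\gamma)$ persists, and $\gamma\ge0$ by continuity. It follows that $|S|\le G+\frac12$.

Since $\dot G=2\operatorname{Im}(\kappa\bar S)$ and $\int B\bar S$ is real,
$$\partial_t\|G\|_1=2\lambda\operatorname{Im}\big(z^2\,\overline{B(0)}\big)=-N\partial_t|z|^2.$$
Thus $|z|^2\le1+\|G_0\|_1$. As $|B(0)|\le1+\|G\|_1$, Grönwall's lemma gives
$$1+\|G_t\|_1\le(1+\|G_0\|_1)\,e^{2(1+\|G_0\|_1)\lambda t}.$$
Because $0\le\gamma\le G$, this yields all the bounds and global existence. The last assertion follows from the ODE, since $k$ is a smooth function of $\sigma$ that vanishes at $0$ and commutes with multiplication by phases. ∎

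Let $\|\psi\|_{(j)}=\|(\mathcal N+1)^j\psi\|$, and let $\mathcal D$ be the space on which all these norms are finite. We use two textbook facts (see, for example, [11]). First, Weyl and Bogoliubov unitaries preserve $\mathcal D$. Second,
$$\|Y\psi\|_{(j)}+\|Y^*\psi\|_{(j)}\le C_{j,|\Lambda|}\,c\,\|\psi\|_{(j+1)}\tag{7}$$
for $Y=a_0,\ d\Gamma(J),\ \Xi(J)$, with $c=1,\ \|J\|_\infty,\ \|J\|_2$ respectively.

Call an operator $Y$ on $\mathcal D$ *tame* if for each $j$ there is a $j'$, independent of the parameters, with $\|Y\psi\|_{(j)}\lesssim\|\psi\|_{(j')}$. The constants may depend on $j$, but only finitely many $j$ enter the final estimates. Sums and products of tame operators are tame, and $P(a)$ is tame.

By Wick's rule, the $j$-th factorial moment of $\mathcal N$ in $\langle\cdot\rangle_0$ is at most $j!\,(|\Lambda|\|f_0\|_1)^j$. So a bound by $\|\psi\|_{(j)}^2$ can be averaged over the occupation-number basis. In particular, $\langle Y\rangle_0=O(1)$ for tame $Y$.

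**Lemma 2.** The operators $T_t^{\pm1}$ are tame, and
$$\|\mathcal U_t\psi\|_{(1)}\lesssim N^2\|\psi\|_{(1)}.\tag{8}$$
For $\psi\in\mathcal D$, the map $t\mapsto\tilde F_t\psi:=e^{itH_0}F_t\psi$ is $C^1$ in $\mathcal D$.

*Proof.* We have $\|T_t\psi\|_{(j)}=\|(T_t^*\mathcal NT_t+1)^j\psi\|$, and by (2),
$$T_t^*\mathcal NT_t=d\Gamma(1+2\gamma)+\Xi(U\bar V)+\Xi(U\bar V)^*+|\Lambda|\|\gamma\|_1.$$
So (7) gives $\|T_t\psi\|_{(j)}\lesssim\|\psi\|_{(j)}$. The same argument applies to $T_t^{-1}$, and it gives $\|\mathcal W_t^{\pm1}\psi\|_{(j)}\lesssim N^j\|\psi\|_{(j)}$. Since $e^{-itH}$ commutes with $\mathcal N$, (8) follows.

The operator $\tilde F_t$ is $F_t$ with $(k_t,\theta_t)$ replaced by $(e^{2itE}k_t,\theta_t-tE)$. It is thus a product of three exponentials whose exponents obey (7) and have $C^1$ coefficients. Each exponential is $C^1$ on $\mathcal D$ by Duhamel's formula
$$e^{Y'}-e^Y=\int_0^1e^{(1-x)Y'}(Y'-Y)e^{xY}dx,$$
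because the bounds just proved also hold for $e^{xY}$, $0\le x\le1$. ∎

## 4. The generator

Let
$$R(a)=[P(a),a_0^*]=\int dp_1dp_2\,\hat v(p_1)\,a^*_{p_1}a^*_{p_2}a_{p_1+p_2}.$$
Write $P(\beta)=T_t^*P(a)T_t$, and similarly $R(\beta)$ and $P(b)$. Define
$$H_3(t)=zR(\beta)+\bar zR(\beta)^*-\ell\beta_0^*-\bar\ell\beta_0,$$
$$H_4(t)=P(\beta)-\int dp\,\Big(A\,\beta_p^*\beta_p+\tfrac12B\,\beta_p^*\beta_{-p}^*+\tfrac12\bar B\,\beta_p\beta_{-p}\Big),$$
$$\mathcal H(t)=\lambda\varepsilon H_3(t)+\lambda\varepsilon^2H_4(t).$$
The operators $H_3,H_4$ are symmetric and depend continuously on $t$ on $\mathcal D$. They are tame, being conjugates by $T_t$ of tame operators.

**Lemma 3.** After multiplying $\mathcal U_t$ by a phase, $\partial_t\,\mathcal U_t^*\psi=i\,\mathcal U_t^*\mathcal H(t)\psi$ for all $\psi\in\mathcal D$.

*Proof.* Write $\mathcal U_t^*=F_0^*(e^{itH}e^{-itH_0})\tilde F_t$. The perturbation $H-H_0$ preserves particle number and is bounded by a multiple of $\mathcal N^2$. With Lemma 2 this gives
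$$\partial_t\,\mathcal U_t^*\psi=i\,\mathcal U_t^*L\psi,\qquad L=\tfrac\lambda NP(b)-i\tilde F_t^*\partial_t\tilde F_t,$$
and $L$ is symmetric on $\mathcal D$. We identify $L$ through its commutator with $\beta_p$.

Differentiating $a_p\tilde F_t=e^{itE(p)}\tilde F_tb_p$ and using $E(0)=0$ gives
$$[\beta_p,L]=E(p)\beta_p-i\dot\beta_p-i\sqrt N\dot z\,\delta(p)+\tfrac\lambda N[\beta_p,P(b)].\tag{9}$$
Next, $[\beta_p,P(b)]=\int dp_2dp_3dp_4\,\delta(p+p_2-p_3-p_4)\hat v(p-p_3)b^*_{p_2}b_{p_3}b_{p_4}$. Inserting $b=\beta+\sqrt Nz\delta$, we get
$$\begin{aligned}\tfrac1N[\beta_p,P(b)]={}&\sqrt N\hat v(0)|z|^2z\,\delta(p)+|z|^2(\hat v(p)+\hat v(0))\beta_p+z^2\hat v(p)\beta_{-p}^*\\&+\big[\beta_p,\ \varepsilon\big(zR(\beta)+\bar zR(\beta)^*\big)+\varepsilon^2P(\beta)\big].\end{aligned}\tag{10}$$
By (1) and the definition of $\Omega$,
$$\frac{i\dot U}U=\Omega+\frac{i\dot\gamma}{2(1+\gamma)}=\omega+\frac{\kappa\bar\sigma}{1+\gamma}.$$
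That is, $i\dot U=\omega U+\kappa\bar V$. The equation for $\sigma=UV$ then gives $i\dot V=\omega V+\kappa\bar U$. Hence
$$i\dot\beta_p=\omega(p)\beta_p+\kappa(p)\beta^*_{-p}.\tag{11}$$
Insert (10), (11) and the equation for $z$ into (9). The first line of (10) cancels, and what remains is $[\beta_p,L]=[\beta_p,\mathcal H(t)]$.

So the symmetric operator $L-\mathcal H(t)$ commutes with all $\beta_p$ and $\beta_p^*$, and therefore with all $a_p$ and $a_p^*$. It maps the vacuum to a vector annihilated by every $a_p$, that is, to $c_t$ times the vacuum. Applying creation operators and using density shows that $L-\mathcal H(t)=c_t$. This scalar is real and continuous in $t$, so a phase removes it. ∎

## 5. Expansion without moment bounds

From now on $X$ is one of
$$a_0,\qquad d\Gamma(J)\ \text{ with }\|J\|_\infty\le1,\qquad \Xi(J)\ \text{ with }\|J\|_2+\|J\|_\infty\le1,$$
and $q_t$ is the corresponding kernel $q_t^\Phi$, $q^f_t$ or $q_t^g$ from (4).

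**Lemma 4.**
$$\langle X\rangle_t=\langle X\rangle_0+\sum_{r=1}^4(-i)^r\!\!\int\limits_{t\ge s_1\ge\dots\ge s_r\ge0}\!\!\big\langle[\dots[X,\mathcal H(s_1)],\dots,\mathcal H(s_r)]\big\rangle_0\,ds+O(\varepsilon^5).$$

*Proof.* On $\mathcal D$ define
$$D_0=1,\qquad D_r(t)=-i\int_0^t\mathcal H(s)D_{r-1}(s)\,ds,\qquad D=D_0+\dots+D_8.$$
Each $\varepsilon^{-r}D_r$ is tame. By Lemma 3, $\partial_t(\mathcal U_t^*D(t)\psi)=i\,\mathcal U_t^*\mathcal H(t)D_8(t)\psi$. Unitarity therefore gives, for some fixed $j$,
$$\|(\mathcal U_t-D)\psi\|\le\int_0^t\|\mathcal H(s)D_8(s)\psi\|\,ds\lesssim\varepsilon^9\|\psi\|_{(j)}.$$
By (7) and (8), $\|X\mathcal U_t\psi\|\lesssim\varepsilon^{-4}\|\psi\|_{(1)}$. Hence, enlarging $j$ if necessary,
$$\big|\langle\mathcal U_t\psi,X\mathcal U_t\psi\rangle-\langle D\psi,XD\psi\rangle\big|\le\|(\mathcal U_t-D)\psi\|\,\big(\|X\mathcal U_t\psi\|+\|X^*D\psi\|\big)\lesssim\varepsilon^5\|\psi\|_{(j)}^2.$$
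The terms $\langle D_m\psi,XD_n\psi\rangle$ with $m+n\ge5$ obey the same bound.

For the remaining terms, put $M_r(t;Y)=\sum_{m+n=r}\langle D_m\psi,YD_n\psi\rangle$ for tame $Y$. If $r\ge1$, then $M_r(0;Y)=0$ and
$$\partial_tM_r(t;Y)=M_{r-1}\big(t;-i[Y,\mathcal H(t)]\big).$$
By induction, $M_r(t;X)$ is the $r$-fold commutator integral in the vector $\psi$. Now average over $\psi$. ∎

## 6. The coefficients

### 6.1 A kernel bound

**Lemma 5.** Suppose $\|h_s\|_1,\|h'_s\|_1\le M$ for all $s$. Then $\mathcal C_t[h](q_t)$ converges absolutely, and
$$\mathcal C_t[h](q_t)=O\big((1+M)^2\big),\qquad \big|\mathcal C_t[h](q_t)-\mathcal C_t[h'](q_t)\big|\lesssim(1+M)\sup_s\|h_s-h'_s\|_1.$$
Also, $\|J^0_t\|_\infty+\|J_t^\pm\|_2+\|J_t^\pm\|_\infty\lesssim1$.

*Proof.* Let $\chi=|\hat v|+|V_s|+|V_t|$. When $X=\Xi(J)$, add $|J(p)|+|J(-p)|$ to $\chi$. Then $\|\chi\|_2\lesssim1$. Each kernel $u\in\{w_s,q_t\}$ satisfies:

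- (a) $|u|\lesssim1$;
- (b) $|u|\lesssim\chi(p_j)+\chi(p_l)$ if $j\ne l$ and $\tau_j=\tau_l$;
- (c) $|u|\lesssim\sum_{j\ne l}\chi(p_j)\chi(p_l)$ if all three signs agree.

Indeed, each term of (3) carries $\hat v$ on one leg. If the other two legs have equal signs, one of them carries $V$ or $\bar V$. This proves (a)–(c) for $w$, $q^f$ and $q^\Phi$. For $q^g$, use (a) and (b) for the first two legs of $w_t$, together with the factor $J(\pm p_3)$ on the third leg. The bounds on $J_t^0$ and $J_t^\pm$ are cases of (a) and (b).

In $\Pi[h]$ the cubic terms cancel. What remains is a signed sum of three kinds of terms:

- $h(p_j)h(p_l)$ with $j\neq l$;
- $h(p_i)$, which occurs only if the other two signs agree;
- $1$, which occurs only if all three signs agree.

Any two of the three momenta can serve as integration variables. By (a), (b) and (c) respectively, the integrals of these terms against $|q_tw_s|$ are $O(\|h\|_1^2)$, $O(\|h\|_1)$ and $O(1)$. Each term is multilinear in $h$, so the same estimates bound the difference. ∎

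### 6.2 Wick's rule

By (2),
$$\langle\beta_p^*\beta_q\rangle_0=\delta(p-q)\,(G+f_{\rm o})(p),\qquad \langle\beta_p\beta_q\rangle_0=\delta(p+q)\,S(p).$$
The single contractions of $R(\beta)$ therefore sum to $A(0)\beta_0^*+\overline{B(0)}\beta_0$. Those of $P(\beta)$ sum to the integral subtracted in $H_4$, plus
$$Z=\int dp\,(f_{\rm o}*\hat v)(p)\,\beta_p^*\beta_p=d\Gamma(f_{\rm o}*\hat v).$$
The last equality holds because $f_{\rm o}*\hat v$ is odd and $\beta_p^*\beta_p-\beta_{-p}^*\beta_{-p}=a_p^*a_p-a^*_{-p}a_{-p}$.

Let colons denote Wick ordering with respect to $\langle\cdot\rangle_0$, that is, removal of all self-contractions. We have shown
$$H_3={:}\,zR(\beta)+\bar zR(\beta)^*\,{:}\,,\qquad H_4={:}P(\beta){:}+Z+\text{const}.$$
This is all that the renormalization does.

In an expectation, every leg of a Wick-ordered factor must be paired with a leg outside it. Also, $Z$ commutes with the density matrix of $\langle\cdot\rangle_0$. Therefore
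$$\langle[Y,H_n(s)]\rangle_0=0\quad\text{if $Y$ is a polynomial of degree less than }n.\tag{12}$$

Infinite sums in this subsection are handled by a cutoff. Restrict all momenta in $X$, $P$, $R$ and their contractions to $|p|\le\rho$, so that the identities are finite algebra. As $\rho\to\infty$, the truncations of $X,H_3,H_4$ are uniformly tame and converge on $\mathcal D$. The collision integrals converge by Lemma 5 and dominated convergence.

Write $Y(q)=\int d\boldsymbol\xi\,q\,a_{\xi_1}a_{\xi_2}a_{\xi_3}$, and let $\equiv$ denote equality up to terms linear in $a,a^*$. Substituting (2) into $R$ gives
$$\zeta R(\beta)+\zeta'R(\beta)^*\equiv\tfrac16Y\big(w_t^{\zeta,\zeta'}\big).$$
In particular $H_3(t)\equiv\frac16Y(w_t)$. Since $a_0=\overline{U(0)}\beta_0-V(0)\beta_0^*$, we also have
$$[a_0,P(\beta)]=V(0)R(\beta)+\overline{U(0)}R(\beta)^*.$$
The commutation relations now give
$$[d\Gamma(J),H_3(t)]\equiv Y(q_t^f),\qquad[\Xi(J),H_3(t)]\equiv Y(q_t^g),\qquad[a_0,H_4(t)]\equiv Y(q_t^\Phi),\tag{13}$$
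$$[a_0,H_3(t)]=d\Gamma(J_t^0)+\Xi(J_t^-)+\Xi\big(\overline{J_t^+}\big)^*+\text{const}.\tag{14}$$

Only one contraction has to be computed. The nonzero pairings are $\langle a_\xi a_{\bar\xi}\rangle_0=|\Lambda|f_0(\xi)$. There are six ways to pair three given legs with the legs of $H_3(s)$, and they contribute equally. So, if $\sum_j\tau_jp_j=0$,
$$\big\langle[a_{\xi_1}a_{\xi_2}a_{\xi_3},H_3(s)]\big\rangle_0=-|\Lambda|\;\overline{w_s(\boldsymbol\xi)}\;\Pi[f_0](\boldsymbol\xi).$$
Linear terms do not contribute, by (12). Consequently
$$(-i\lambda)^2\int_0^t\big\langle[Y,H_3(s)]\big\rangle_0\,ds=|\Lambda|\,\mathcal C_t[f_0](q)\qquad\text{whenever }Y\equiv Y(q).\tag{15}$$

## 7. Proof of the theorem

Insert $\mathcal H=\lambda\varepsilon H_3+\lambda\varepsilon^2H_4$ into Lemma 4. Up to $O(\varepsilon^5)$, the quantity $(\langle X\rangle_t-\langle X\rangle_0)/|\Lambda|$ is a finite sum of terms $\varepsilon^mI_{n_1\dots n_r}(X)$. Here $n_j\in\{3,4\}$, $m=\sum_j(n_j-2)$, and
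$$I_{n_1\dots n_r}(X)=\frac{(-i\lambda)^r}{|\Lambda|}\int\limits_{t\ge s_1\ge\dots\ge s_r\ge0}\big\langle[\dots[X,H_{n_1}(s_1)],\dots,H_{n_r}(s_r)]\big\rangle_0\,ds.$$
Each $I$ is $O(1)$ by tameness. Odd polynomials have zero expectation, so $I$ vanishes unless $m+\deg X$ is even.

**Quadratic $X$.** Below order $\varepsilon^4$, only $I_4$ and $I_{33}$ remain. By (12), $I_4=0$. By (13) and (15), $I_{33}=\int_0^t\mathcal C_s[f_0](q_s)\,ds$. Thus
$$\int dp\,J\,(f_t-f_0)=\varepsilon^2\int_0^tds\int dp\,J\,Q_3[f_0](s)+O(\varepsilon^4),\tag{16}$$
$$\int dp\,J\,g_t=\varepsilon^2\int_0^tds\int dp\,J\,Q_3^{(g)}[f_0](s)+O(\varepsilon^4).\tag{17}$$

**The case $X=a_0$.** Below order $\varepsilon^5$, only $I_3$, $I_{34}$, $I_{43}$ and $I_{333}$ remain.

- By (12), $I_3=0$. Also $I_{34}=0$, because $[a_0,H_3]$ has degree two.
- By (13) and (15), $I_{43}=\int_0^tQ_3^{(\Phi)}[f_0](s)\,ds$.
- For $I_{333}$, apply the formula for $I_{33}$, with final time $s_1$, to the quadratic operator $[a_0,H_3(s_1)]$ in (14). Using $I_{33}(Y^*)=\overline{I_{33}(Y)}$, we get $I_{333}=\int_0^tQ_{3,3}^{(\Phi)}[f_0](s_1)\,ds_1$.

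Hence
$$\Phi_t=\varepsilon^3\int_0^t\big(Q_3^{(\Phi)}[f_0]+Q_{3,3}^{(\Phi)}[f_0]\big)(s)\,ds+O(\varepsilon^5).\tag{18}$$

**Replacing $f_0$ by $f$.** Take the supremum over $\|J\|_\infty\le1$ in (16). By Lemma 5, this gives $\sup_s\|f_s-f_0\|_1\lesssim\varepsilon^2$.

Now apply the difference estimate of Lemma 5. Its proof bounds the momentum integrals uniformly in both times, and each time integration in (16)–(18) comes with one factor $\lambda$. Since $\lambda t_*\lesssim1$, replacing $f_0$ by $f$ changes each time-integrated collision term by $O(\varepsilon^2)$. For $Q_{3,3}^{(\Phi)}$, use the test functions $J_t^0$ and $J_t^\pm$.

The right-hand sides of (16) and (17) therefore change by $O(\varepsilon^4)$, and that of (18) by $O(\varepsilon^5)$. Since $\varepsilon^4=N^{-2}$ and $\varepsilon^5=N^{-5/2}$, taking $t=t_*$ proves the theorem. ∎

*Note on constants.* The two bounds on $\mathcal C_t$ in Lemma 5 are to be read with the explicit prefactor $\lambda^2t$ from its definition, that is, as bounds on $(\lambda^2t)^{-1}\mathcal C_t$. This is what its proof establishes and what is used above, so $C$ and $K$ do not depend on $\lambda$.
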